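\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{statements}
\newcounter{conjectures}
\newtheorem{theorem}[statements]{Theorem}
\newtheorem{conjecture}[conjectures]{Conjecture}
\newtheorem{lemma}[statements]{Lemma}
\newtheorem{corollary}[statements]{Corollary}
\newtheorem{proposition}[statements]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[statements]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[statements]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\prim}{\mathrm{prim}}

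\begin{document}

\title[Landau--Ginzburg Hodge numbers up to dimension seven]{Landau--Ginzburg Hodge numbers for mirrors of Fano manifolds up to dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conjectures of Katzarkov, Kontsevich, and Pantev on the numbers $f^{p,q}$ and $h^{p,q}$ of a Landau--Ginzburg model of Fano type. We prove that they hold if the dimension is at most seven and the real Seifert form of the model is isometric to the Euler form of a Fano manifold. In particular, in these dimensions they follow from Homological Mirror Symmetry for Morse potentials. The first statement is false in every dimension greater than seven. Without a mirror hypothesis, the equality $f^{p,q}=h^{p,q}$ fails in every dimension greater than two.
\end{abstract}

\maketitle

\section{Introduction}

Mirror Symmetry assigns to a Fano manifold $X$ of dimension $n$ a Landau--Ginzburg model $w\colon Y\to\CC$ of the same dimension. To recover the Hodge numbers of $X$ from it, Katzarkov, Kontsevich, and Pantev~\cite{KKP17} introduced numbers $f^{p,q}(Y,w)$ and $h^{p,q}(Y,w)$. The former come from logarithmic forms on a tame compactification of $Y$. The latter record the Jordan form of the monodromy at infinity on $H^\bullet(Y,Y_b)$, where $Y_b$ is a smooth fiber. The conjectures are
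\begin{equation}\label{eq:intro1}
f^{p,q}(Y,w)=h^{p,q}(Y,w)
\end{equation}
and, if $(Y,w)$ is mirror to $X$,
\begin{equation}\label{eq:intro2}
f^{p,q}(Y,w)=h^{p,n-q}(X).
\end{equation}

Lunts and Przyjalkowski~\cite{LP18} proved both equalities for the homological mirrors of del Pezzo surfaces constructed in~\cite{AKO06}. They noticed that~\eqref{eq:intro1} needs a condition on the monodromy, and conjectured it for what they called models of Fano type. (They also disproved the conjecture about a third set of numbers $i^{p,q}$, which we do not consider.) Since then one or both equalities have been verified for explicit mirrors of Fano threefolds~\cite{Ha21,CP25}, smooth toric Fano varieties~\cite{Sa18}, toric complete intersections~\cite{HL24}, and minuscule flag varieties~\cite{QSS24}. By the work of Shamoto~\cite{Sh18} and Qin and Zhang~\cite{QZ26}, the equality~\eqref{eq:intro1} holds exactly when the limit mixed Hodge structure on $H^\bullet(Y,Y_b)$ is Hodge--Tate.

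In this paper we ask what the mirror relation itself implies, when no explicit model is given. We keep only its numerical part: the Seifert form of $(Y,w)$ is isometric over $\RR$ to the Euler form of $X$. For models of Fano type we show that this implies~\eqref{eq:intro1} and~\eqref{eq:intro2} if $n\le 7$, and that it implies neither of them if $n\ge8$. Consequently the theorem of~\cite{LP18} on mirror pairs extends from del Pezzo surfaces to every Fano manifold of dimension at most $7$ that has a homological mirror with a proper Morse potential. We also define numerical mirrors of Fano manifolds with non-diagonal Hodge diamond, and prove the equalities for them when $n\le6$. Finally, we show that the conjecture~\eqref{eq:intro1} for arbitrary models of Fano type is true only for $n=2$. We do not decide whether the full categorical equivalence implies the conjectures for $n\geq 8$.

The proof has two steps. First, a comparison of the Hodge--Riemann relations on the two sides shows that each Hodge type $(r,s)$ of the limit satisfies $r\equiv s\pmod 4$. The idea that a real Seifert form detects Hodge types up to such a congruence is due, for isolated singularities, to N\'emethi~\cite{Ne95}; see also~\cite{BH19} and, for polarizations in the global setting,~\cite{Sa08}. Signatures are used in a similar way in the recent work~\cite{An26,Ab26} on derived invariance of Hodge numbers. Second, the congruence makes the graded pieces of the limit constant under deformations of the model. We show that this is incompatible with the local Torelli theorem if there is a class of type $(n-1,s)$ with $s\ne n-1$ in middle degree. The first type in middle degree that survives both steps is $(6,2)$, in dimension $8$, and it does occur.

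\medskip

The sections are arranged as follows. Section~\ref{sec:def} contains the definitions, the conjectures, and the main result (Theorem~\ref{thm:main}). In Section~\ref{sec:seifert} we show that the Seifert form polarizes the limit mixed Hodge structure. In Section~\ref{sec:maximal} we restrict the Hodge types of models with maximal monodromy and prove the rigidity statement (Proposition~\ref{prop:rigid}). The examples are constructed in Section~\ref{sec:toric}. Section~\ref{sec:end} completes the proofs and lists what is left open.

\medskip

\textbf{Notation and conventions.}
We work over $\CC$ and assume that $n\geq2$. Normal crossings are always simple, as in~\cite{Ha21,Sh18}; the one non-simple case allowed in~\cite{LP18}, a nodal curve at infinity, is settled there. We put $\eps_k=(-1)^{k(k-1)/2}$. The \emph{types} of a mixed Hodge structure are the pairs $(r,s)$ for which the summand $I^{r,s}$ of Deligne's bigrading is non-zero. The structure is \emph{Hodge--Tate} if $r=s$ for all its types. A real bilinear form $Q$ \emph{polarizes} a pure Hodge structure if different Hodge components are orthogonal for $Q(x,\bar y)$, and $i^{r-s}Q(x,\bar x)>0$ for each $x\neq0$ of type $(r,s)$.

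\section{Landau--Ginzburg models, numerical mirrors, and the conjectures}\label{sec:def}

\begin{definition}[\cite{KKP17,LP18}]
A \emph{tame compactified Landau--Ginzburg model} of dimension $n$ consists of a smooth connected projective $n$-fold $Z$, a flat morphism $f\colon Z\to\PP^1$, and a reduced normal crossings anticanonical divisor $D=D^v+D^h$. It is required that $D^v=f^{-1}(\infty)$ as schemes, that the components of $D^h$ dominate $\PP^1$, and that the critical locus of $f$ avoids $D^h$. We put $Y=Z\setminus D$ and $w=f|_Y$, and refer to these data as \emph{the model} $(Y,w)$.
\end{definition}

The potential $w$ is proper if and only if $D^h=\emptyset$. Fix a real number $b\gg0$ and write $Y_t=w^{-1}(t)$ and $V=Y_b$.

\subsection{The numbers $f^{p,q}(Y,w)$ and $h^{p,q}(Y,w)$}
Let $\Omega^q_f\subset\Omega^q_Z(\log D)$ be the subsheaf of forms $\alpha$ for which $df\wedge\alpha$ is again logarithmic. Then
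$$f^{p,q}(Y,w)=\dim H^p(Z,\Omega^q_f).$$

Let $T$ denote parallel transport along the circle $|t|=b$, run counterclockwise in the $t$-plane. It acts unipotently on the homology and cohomology of $V$ and of $(Y,V)$. Put $N=\log T$, and let $W$ be the monodromy filtration of $N$ on $H^k(Y,V)$ centered at $k$. Then
$$h^{p,q}(Y,w)=\dim\gr^W_{2q}H^{p+q}(Y,V).$$
This is the definition of~\cite{LP18}, with the center of the filtration shifted.

\begin{definition}
A model is \emph{maximal} if $N^n\neq0$ on $H^n(Y,V)$. A maximal model is \emph{of Fano type} if $N^{n-|a|}\ne0$ and $N^{n-|a|+1}=0$ on every non-zero group $H^{n+a}(Y,V)$.
\end{definition}

The second notion is that of~\cite{LP18}, where the conditions are likewise applied to non-zero groups only.

\subsection{Conjectures}
We use the formulations of~\cite[Conjectures 3.6 and 3.7]{KKP17} given in~\cite{LP18}, leaving out the numbers $i^{p,q}$.

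\begin{conjecture}\label{conj1}
If $(Y,w)$ is of Fano type, then $f^{p,q}(Y,w)=h^{p,q}(Y,w)$ for all $p,q$.
\end{conjecture}

\begin{conjecture}\label{conj2}
If $(Y,w)$ is mirror to a Fano manifold $X$, then $f^{p,q}(Y,w)=h^{p,n-q}(X)$ for all $p,q$.
\end{conjecture}

\subsection{Numerical mirrors}
Let $w$ be proper, and put $H_j=H_j(Y,V;\RR)$. For $y\in H_j$ denote by $y^\theta\in H_j(Y,Y_{be^{i\theta}};\RR)$ its parallel transport along the circle, so that $Ty=y^{2\pi}$. The \emph{Seifert form} is defined by
$$S(x,y)=\eps_{n-a}\;x\cdot y^\theta,\qquad x\in H_{n+a},\quad y\in H_{n-a},\quad 0<\theta<2\pi .$$
The intersection number is taken in the compact manifold $w^{-1}(\{|t|\le b\})$, where the two cycles have disjoint boundaries. It does not depend on $\theta$. The sign is chosen so that $S(x,x)=1$ for a Lefschetz thimble $x$.

For a Fano manifold $X$ define the \emph{Euler form} on $H^\bullet(X,\RR)$ by
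$$\chi(x,y)=\eps_k\int_Xx\wedge y\wedge\td(X),\qquad x\in H^k(X,\RR).$$
On Chern characters this is the usual Euler form, by the Riemann--Roch theorem.

Suppose that $X$ is a fiber of a smooth family of Fano manifolds over a punctured disc, with unipotent monodromy and Hodge--Tate limit mixed Hodge structure on $H^\bullet(X)$. Let $M$ be the logarithm of the clockwise monodromy, and put
$$\mathcal H_a(X)=\bigoplus_k\gr^W_{k+a}H^k(X,\RR).$$
The summand $\gr^W_{2p}H^{p+q}(X,\RR)$ has dimension $h^{p,q}(X)$, so $\mathcal H_a(X)$ has the dimension of the Hochschild homology group $\bigoplus_{p-q=a}H^{p,q}(X)$. The form $\chi$ pairs $\mathcal H_a(X)$ with $\mathcal H_{-a}(X)$, and $M$ maps $\mathcal H_a(X)$ to $\mathcal H_{a-2}(X)$.

\begin{definition}\label{def:mirror}
A model $(Y,w)$ with proper $w$ is a \emph{numerical mirror} of a Fano manifold $X$ of the same dimension if there exist such a family, an ample class $\omega$ on $Z$, and isomorphisms $H_{n+a}\simeq\mathcal H_a(X)$ for all $a$ that take $S$ to $\chi$ and the cap product with $\omega$ to $M$.
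\end{definition}

If $h^{p,q}(X)=0$ for $p\neq q$, we may take the constant family. The definition then says only that $H_j=0$ for $j\ne n$ and that
$$(H_n,S)\simeq(H^\bullet(X,\RR),\chi).$$
This is the only case that arises for models of Fano type, see Proposition~\ref{prop:types}. In general, the condition on $\omega$ expresses the usual expectation that a shift of the $B$-field on $Y$ is mirror to a monodromy transformation of $X$.

\subsection{Statement of results}
We write $H^{p,q}_\prim(X)$ for the primitive cohomology with respect to $c_1(X)$. It vanishes for $p+q>n$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Let $(Y,w)$ be a numerical mirror of a Fano manifold $X$ of dimension $n$. Then $f^{1,n-1}(Y,w)=h^{1,1}(X)$. If $H^{p,q}_\prim(X)=0$ whenever $p\ge4$ and $q\ge3$, then
\begin{equation}\label{eq:main}
f^{p,q}(Y,w)=h^{p,q}(Y,w)=h^{p,n-q}(X)\quad\text{for all }p,q.
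\end{equation}
In particular, \eqref{eq:main} holds if $n\le6$, and also if $n=7$ and $(Y,w)$ is of Fano type.

\item[(ii)] For every $n\ge8$ there is a model $(Y,w)$ of Fano type, with a proper Morse potential, which is a numerical mirror of a Fano manifold $X$ of dimension $n$ and satisfies
$$f^{n-2,2}(Y,w)=h^{n-2,2}(Y,w)+1=h^{n-2,n-2}(X)+1 .$$

\item[(iii)] Conjecture~\ref{conj1} is true for $n=2$ and false for every $n\ge3$. Under the additional assumption that the sizes of all Jordan blocks of $N$ have the same parity, it is true for $n=3$ and false for every $n\geq4$.
\end{enumerate}
\end{theorem}

The parity assumption in (iii) is the one that is implicit in~\cite{KKP17}, as pointed out in~\cite{LP18}. In the next statement $FS(Y,w)$ is the derived category of Lagrangian vanishing cycles~\cite{Se08,AKO06}, for any (complexified) K\"ahler form for which it is defined.

\begin{corollary}\label{cor:hms}
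Let $(Y,w)$ be a model with a proper Morse potential, and let $X$ be a Fano manifold of the same dimension $n\le7$. If $D^b(\coh X)\simeq FS(Y,w)$, then $(Y,w)$ is of Fano type and~\eqref{eq:main} holds.
\end{corollary}

\section{Monodromy and the Seifert form}\label{sec:seifert}

In this section $w$ is proper. Let $\partial\colon H_j\to H_{j-1}(V,\RR)$ be the boundary map.

\begin{lemma}\label{lem:seifert}
The pairing $S\colon H_{n+a}\times H_{n-a}\to\RR$ is perfect. For $x\in H_{n+a}$ and $y\in H_{n-a}$ we have
\begin{align}
S(y,x)&=(-1)^nS(x,T^{-1}y),\label{eq:serre}\\
S\bigl(x,(1-T^{-1})y\bigr)&=\eps_{n-a-1}\;\partial x\cdot\partial y,\label{eq:boundary}
\end{align}
where the last intersection number is taken in $V$. Moreover, $\ker N=\ker\partial$.
\end{lemma}

\begin{proof}
The boundary of $w^{-1}(\{|t|\le b\})$ is the union of the preimages of two half-circles, and each of them retracts to a fiber. So $S$ is perfect by Lefschetz duality.

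Let $\theta>0$ be small. Since $y^{-\theta}=(T^{-1}y)^{2\pi-\theta}$, we have $S(x,T^{-1}y)=\eps_{n-a}\,x\cdot y^{-\theta}$. On the other hand, $y\cdot x^\theta=(-1)^{n-a}x\cdot y^{-\theta}$ and $\eps_{n+a}=(-1)^a\eps_{n-a}$. This gives~\eqref{eq:serre}.

The difference $y^\theta-y^{-\theta}$ is represented by the chain $\gamma\times\partial y$, where $\gamma$ is the arc from $be^{-i\theta}$ to $be^{i\theta}$, pushed slightly into the disc. Near the boundary the cycle $x$ is $\rho\times\partial x$, where $\rho$ is the radius ending at $b$, directed outwards. As $\rho\cdot\gamma=1$, we obtain
$$x\cdot y^\theta-x\cdot y^{-\theta}=(\rho\times\partial x)\cdot(\gamma\times\partial y)=(-1)^{n+a-1}\partial x\cdot\partial y.$$
Multiplication by $\eps_{n-a}$ gives~\eqref{eq:boundary}.

The image of $\partial$ is the annihilator of the image of $H^\bullet(Y)\to H^\bullet(V)$. By Deligne's theorems on invariant cycles and on semisimplicity~\cite[\S4]{De71}, it is the sum of the non-trivial irreducible subrepresentations of the global monodromy group. Hence the intersection form is non-degenerate on $\im\partial$. Now~\eqref{eq:boundary} shows that $(1-T^{-1})y=0$ if and only if $\partial y=0$.
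\end{proof}

By~\eqref{eq:serre}, the operator $T$ is determined by $S$ and preserves it. So $N$ is skew-adjoint for $S$.

The groups $H^k(Y,Y_t)$, $|t|\gg0$, form an admissible variation of mixed Hodge structure~\cite{SZ85,Sai90}. From now on $H^k(Y,V)$, $H^k(V)$, and their duals carry the limit mixed Hodge structures at $t=\infty$. The long exact sequence of the pair $(Y,V)$ is a sequence of mixed Hodge structures. The operator $N$ and the product with an ample class $\omega$ on $Z$ commute, and they are morphisms up to a Tate twist. Harder~\cite[Theorem 3.1]{Ha21} proved that $f^{p,q}(Y,w)$ is the rank of $\gr^q_FH^{p+q}(Y,Y_t)$. These ranks do not change in the limit, so
\begin{equation}\label{eq:harder}
f^{p,q}(Y,w)=\dim\gr_F^qH^{p+q}(Y,V).
\end{equation}

We use two classical facts about signs. If $U$ is a smooth projective variety of dimension $d$ with an ample class $\omega$, then the form
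$$Q_U(x,y)=\eps_k\int_Ux\wedge y\wedge\omega^{d-k}$$
polarizes $H^k_\prim(U)$. Next, consider a variation of Hodge structure of weight $k$ on a punctured disc, polarized by $Q$, whose clockwise monodromy is $e^N$ with $N$ nilpotent. By Schmid's theorem~\cite[Theorem 6.16]{Sc73}, the weight filtration of the limit is the monodromy filtration centered at $k$, and $Q(x,N^ly)$ polarizes $\ker N^{l+1}\subset\gr^W_{k+l}$. Our $T$ is clockwise in the coordinate $1/t$, so this applies to $H^k_\prim(V)$ with our $N$.

Denote by $G_mH_j$ the graded piece of weight $m-j$ of $H_j$. It is dual to the piece of weight $j-m$ of $H^j(Y,V)$. The first assertion of the next proposition is contained in~\cite{Sh18}; we include a short proof.

\begin{proposition}\label{prop:weights}
The weight filtration of $H^k(Y,V)$ is the monodromy filtration of $N$ centered at $k$. Furthermore,
$$f^{p,q}(Y,w)=f^{q,p}(Y,w)=f^{n-p,n-q}(Y,w).$$
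If $H^\bullet(Y,V)$ is Hodge--Tate, then $f^{p,q}(Y,w)=h^{p,q}(Y,w)$ for all $p,q$.
\end{proposition}

\begin{proof}
Put $\tau=1/f$. Locally near $D$ we can write $\Omega^1_Z(\log D)=\cO_Z\frac{d\tau}\tau\oplus E$ with $E$ free of rank $n-1$, and then
$$\Omega^q_f=\tfrac{d\tau}{\tau}\wedge\Lambda^{q-1}E\ \oplus\ \tau\Lambda^qE .$$
So the wedge product $\Omega^q_f\times\Omega^{n-q}_f\to\Omega^n_Z$ is perfect, and $f^{p,q}=f^{n-p,n-q}$ by Serre duality.

The weights of $H_j(Y)$ are at most $-j$, so $\partial$ is injective on $G_mH_j$ for $m\ge1$. Suppose that $x\in G_mH_j$, $m\geq 1$, and $N^mx=0$. By Lemma~\ref{lem:seifert} and strictness, $N^{m-1}\partial x=0$. But $\partial x$ lies $m-1$ steps above the center of the monodromy filtration of $H_{j-1}(V)$. Hence $\partial x=0$ and $x=0$. Thus $N^m\colon G_mH_j\to G_{-m}H_j$ is injective. On the other hand, \eqref{eq:harder} and the symmetry $\dim I^{r,s}=\dim I^{s,r}$ give
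$$\sum_{j,m}m\dim G_mH_j=\sum_{p,q}(p-q)f^{p,q}=0 .$$
Therefore all these injections are bijective, which is the first assertion.

It follows that $\dim I^{r,s}=\dim I^{k-s,k-r}=\dim I^{k-r,k-s}$ in $H^k(Y,V)$. Summing over $s$ we get $f^{p,q}=f^{q,p}$. The last assertion follows from the first one and~\eqref{eq:harder}.
\end{proof}

Fix an ample class $\omega$ on $Z$. For $a,m\ge0$ consider the pure Hodge structure
$$P_{a,m}=\{x\in G_mH_{n+a}\mid N^{m+1}x=0,\ \omega^{a+1}x=0\}.$$
Since $N$ is skew-adjoint, its monodromy filtration is self-dual for $S$. So the formula
$$S_{a,m}(x,y)=S(x,\omega^aN^my)$$
defines a bilinear form on $P_{a,m}$.

\begin{proposition}\label{prop:polar}
The form $S_{a,m}$ polarizes $P_{a,m}$. In particular, $S_{a,m}(x,x)>0$ for all real $x\ne0$ if and only if every type $(r,s)$ of $P_{a,m}$ satisfies $r\equiv s\pmod4$.
\end{proposition}

\begin{proof}
Let $m\ge1$ and put $k=n-a-1$. Identify $H_{n+a-1}(V)$ with $H^k(V)$ by Poincar\'e duality, which preserves the difference $r-s$. Then $\partial$ embeds $P_{a,m}$ in the kernel of $N^m$ on $\gr^W_{k+m-1}H^k_\prim(V)$. The operators $1-T^{-1}$ and $N$ agree on graded pieces, so~\eqref{eq:boundary} gives
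$$S_{a,m}(x,y)=\eps_k\;\partial x\cdot\omega^aN^{m-1}\partial y=Q_V(\partial x,N^{m-1}\partial y).$$
This is a polarization by Schmid's theorem.

Let $m=0$. Denote by $A$ the graded piece of $H_{n+a}(Y)$ of the highest possible weight $-n-a$. It embeds in $H_{n+a}(Z)=H^{n-a}(Z)$, and
$$A'=\ker\bigl(\omega^{a+1}|_A\bigr)\subset H^{n-a}_\prim(Z).$$
We claim that the natural map $A'\to P_{a,0}$ is onto. Since $\ker N=\ker\partial$, any $x\in P_{a,0}$ lifts to an element $\tilde x\in A$. The class $\omega^{a+1}\tilde x$ vanishes in relative homology, so it comes from the corresponding graded piece of $H_{n-a-2}(V)$. By the Hard Lefschetz theorem on $V$, the map $\omega^{a+1}\colon H_{n+a}(V)\to H_{n-a-2}(V)$ is an isomorphism. Hence we can change $\tilde x$ by a class coming from $V$ so that $\omega^{a+1}\tilde x=0$. This proves the claim. For closed cycles the intersection number in the definition of $S$ can be computed in $Z$. Thus $S_{a,0}$ pulls back to the polarization $Q_Z$ of $A'$. It follows that $A'\to P_{a,0}$ is an isomorphism and that $S_{a,0}$ is a polarization.

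For the last assertion, let $z\neq 0$ have type $(r,s)$ with $r\ne s$, and put $x=z+\bar z$. Then $S_{a,m}(x,x)$ is a positive multiple of $\operatorname{Re}\,i^{s-r}$.
\end{proof}

\section{Hodge types of maximal models}\label{sec:maximal}

\subsection{The boundary of the Hodge diamond}

\begin{lemma}\label{lem:maximal}
If $(Y,w)$ is maximal, then $w$ is proper and $H^q(Z,\cO_Z)=0$ for $q>0$.
\end{lemma}

\begin{proof}
The monodromy is trivial on $H^n(Y)$, so $N^{n-1}\ne0$ on $H^{n-1}(V)$. The operator $N$ has type $(-1,-1)$ for the limit mixed Hodge structure on this group, and the Hodge indices lie between $0$ and $n-1$. Hence $\gr^0_FH^{n-1}(V)\ne0$. This space has the dimension of $H^{n-1}(Z_b,\cO_{Z_b})$, where $Z_b=f^{-1}(b)$. By adjunction, $K_{Z_b}=-D^h|_{Z_b}$. If $D^h\neq\emptyset$, then $D^h$ meets every connected component of $Z_b$, so $H^0(Z_b,K_{Z_b})=0$. This contradicts Serre duality. Thus $w$ is proper.

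Since $N^{n-1}\ne0$ on $H^{n-1}(V)$, some $n$ components of the semistable fiber $D$ have a common point~\cite{Ka70}. If a projective dlt pair with trivial log canonical class has a zero-dimensional log canonical center, then the underlying variety is rationally connected; see~\cite[\S3]{Fu11} and~\cite[Proposition 19]{KX16}. So $Z$ is rationally connected, and the vanishing follows.
\end{proof}

\begin{proposition}\label{prop:types}
Let $(Y,w)$ be maximal.
\begin{enumerate}
\item[(i)] The types $(0,0)$ and $(n,n)$ occur in $H^n(Y,V)$ with multiplicity one. All other types of this group satisfy $1\le r,s\le n-1$.
\item[(ii)] For $a>0$ the types of $H^{n+a}(Y,V)$ satisfy $a+1\le r,s\le n-1$, and those of $H^{n-a}(Y,V)$ satisfy $1\le r,s\le n-a-1$.
\item[(iii)] The model is of Fano type if and only if $H^k(Y,V)=0$ for $k\neq n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Omega^0_f=\cO_Z(-D)\simeq K_Z$ and $\Omega^n_f=K_Z(D)\simeq\cO_Z$. By Lemma~\ref{lem:maximal} and Proposition~\ref{prop:weights}, the only non-zero numbers $f^{p,q}$ with $p$ or $q$ in $\{0,n\}$ are $f^{n,0}=f^{0,n}=1$. Together with~\eqref{eq:harder} this gives (ii). It also gives (i), because $N^n\ne0$ forces $I^{n,n}\ne0$ and $I^{0,0}\ne0$. Finally, $N^{n+1}=0$ on $H^n(Y,V)$ by (i), and $N^{n-|a|}=0$ on $H^{n+a}(Y,V)$ for $a\neq0$ by (ii). This proves (iii).
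\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop:rigid}
Let $(Y,w)$ be maximal. Assume that $r\equiv s\pmod4$ for every type $(r,s)$ of $H^n(Y,V)$. If $(r,s)$ is a type of this group and $r\in\{1,n-1\}$, then $s=r$.
\end{proposition}

\begin{proof}
For $n=2$ this follows from Proposition~\ref{prop:types}, so let $n\ge3$. By the symmetry $\dim I^{r,s}=\dim I^{n-r,n-s}$ it is enough to treat $r=n-1$. Put
$$C=\ker\bigl(H^n(Y,\QQ)\to H^n(V,\QQ)\bigr).$$
The equality $\ker N=\ker\partial$ says that the map $H^n(Y,V)\to C$ identifies $C$ with the cokernel of $N$. So the types of $C$ satisfy the same congruence. For $s\ne n-1$ we have $I^{n,s+1}=0$ in $H^n(Y,V)$, so the summand $I^{n-1,s}$ embeds in $C$. The line
$$F^nH^n(Y)=H^0(Z,K_Z(D))$$
lies in $C$ and has type $(n,n)$. Let $\Omega$ be its generator. We have to show that $\gr_F^{n-1}C$ is spanned by classes of type $(n-1,n-1)$.

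\medskip

\noindent\emph{Step $1$: an algebraic family.}
The locally trivial deformations of a smooth projective variety together with a normal crossings anticanonical divisor are unobstructed, see~\cite{Ia15,FP22}. Their tangent space is $H^1(Z,T_Z(-\log D))$. Embed $Z$ by a complete linear system $|L|$ with $H^1(Z,L)=0$, and consider the Hilbert scheme of $Z$ together with the components of $D$. Since $H^2(Z,\cO_Z)=0$, it is smooth over the deformation functor of the pair. We obtain a projective family of normal crossings pairs $(\mathcal Z,\mathcal D)$ over a smooth connected quasi-projective variety $B$, with fiber $(Z,D)$ over a point $o$, such that the Kodaira--Spencer map at $o$ is onto.

By Lemma~\ref{lem:maximal} and the inequality $n\ge3$ we have $H^1(Z,\cO_Z)=H^2(Z,K_Z)=0$. Hence $H^1(V,\cO_V)=0$, and then $H^1(Z,\cO_Z(D))=0$. So after shrinking $B$ the divisor $V\in|D|$ extends to a divisor $\mathcal V\subset\mathcal Z\setminus\mathcal D$ that is smooth and proper over $B$. The kernels of the restriction maps to the fibers of $\mathcal V$ form an admissible graded-polarizable variation of mixed Hodge structure $\mathcal C$ on $B$, with an integral lattice and with fiber $C$ at $o$.

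The derivative $T_oB\to\gr_F^{n-1}H^n(Y)$ of the line $F^n$ is the Kodaira--Spencer map followed by contraction with $\Omega$, see~\cite[\S1.4]{Ka72}. This contraction is an isomorphism
$$H^1(Z,T_Z(-\log D))\simeq H^1(Z,\Omega^{n-1}_Z(\log D))=\gr^{n-1}_FH^n(Y).$$
Therefore
\begin{equation}\label{eq:torelli}
\text{the derivatives of $F^n\mathcal C$ at $o$ span $\gr_F^{n-1}C$.}
\end{equation}

\medskip

\noindent\emph{Step $2$: the monodromy preserves $r-s$.}
No two consecutive Hodge indices occur in $\gr^W_l\mathcal C$. By Griffiths transversality its Hodge filtration is flat. So its monodromy preserves both a lattice and the Hodge metric, and is finite. After passing to a finite \'etale cover of $B$ we may assume that the monodromy is trivial on $\gr^W\mathcal C$.

Let $J\subset\QQ[\pi_1(B,o)]$ be the augmentation ideal. By the theorem of Hain and Zucker~\cite[Theorem 1.6]{HZ87}, the monodromy representation $\QQ[\pi_1(B,o)]/J^l\to\End(C)$, $l\gg0$, of an admissible unipotent variation is a morphism of mixed Hodge structures. Let $\mathfrak a$ be the image of $J$. Then $\mathfrak a/\mathfrak a^2$ is a quotient of $J/J^2=H_1(B,\QQ)$, whose types are among $(-1,0)$, $(0,-1)$, and $(-1,-1)$. It is also a subquotient of $\End(C)$, which has only even weights. So $\mathfrak a/\mathfrak a^2$ has type $(-1,-1)$. Since $\mathfrak a$ is nilpotent, it is Hodge--Tate. Deligne's bigrading is compatible with subobjects and tensor operations, so the monodromy preserves each subspace
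$$C^{(d)}=\bigoplus_{r-s=d}I^{r,s}\subset C\otimes\CC .$$

\medskip

\noindent\emph{Step $3$: conclusion.}
Let $e$ be the projector onto $C^{(0)}$ along the other subspaces $C^{(d)}$. It belongs to $F^0\End(C\otimes\CC)$, and by Step~2 it extends to a flat section of $\End(\mathcal C\otimes\CC)$. By the theorem of the fixed part~\cite{SZ85,Sai90}, the space of flat sections has a mixed Hodge structure for which evaluation at any point is a morphism. By strictness, $e$ preserves the Hodge filtration at every point of $B$. So it acts on the line bundle $F^n\mathcal C$ by $0$ or by $1$, and it acts by $1$ at $o$. Thus $F^n\mathcal C$ lies in the flat subbundle $\im e$. Its derivatives at $o$ then lie in
$$C^{(0)}\cap F^{n-1}=I^{n,n}\oplus I^{n-1,n-1}.$$
Comparing with~\eqref{eq:torelli} we get the assertion.
\end{proof}

\section{Landau--Ginzburg Hodge numbers for some Laurent polynomials}\label{sec:toric}

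Let $\Delta\subset\RR^n$ be a simplicial reflexive polytope. Consider its proper faces $F$, including the empty one, and let $|F|$ be the number of vertices of $F$. Let $\mathrm{Box}(F)$ be the set of lattice points $m=\sum c_iv_i$, where the $v_i$ are the vertices of $F$ and $0<c_i<1$. For such a point put $|m|=\sum c_i$. In particular, $\mathrm{Box}(\emptyset)=\{0\}$. Define
$$h_F(t)=\sum_{G\supset F}(t-1)^{n-|G|},\qquad
E_\Delta(u,v)=\sum_F\ \sum_{m\in \mathrm{Box}(F)}u^{|m|}v^{|F|-|m|}\,h_F(uv),$$
where $G$ also runs over proper faces. The compactification used below is the standard one; compare~\cite{Ha21,Sh18}.

\begin{proposition}\label{prop:toric}
Assume that the polar polytope $\Delta^\vee$ has a regular unimodular triangulation. Then a general Laurent polynomial $g$ with Newton polytope $\Delta$ extends to a model $(Y,w)$ of Fano type with a proper Morse potential, and
$$\sum_{r,s}\dim I^{r,s}H^n(Y,V)\,u^rv^s=E_\Delta(u,v).$$
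\end{proposition}

\begin{proof}
Take the cones over the simplices contained in the boundary of $\Delta^\vee$. They form a smooth fan, since $\Delta^\vee$ is reflexive. The corresponding toric variety $P$ is projective, since the triangulation is regular. The bundle $-K_P$ is globally generated, and its sections are the Laurent polynomials supported on $\Delta$. Write $g=\sigma/\sigma_0$, where $\sigma_0$ defines the toric boundary $\sum\Gamma_i$. By Bertini's theorem, $\Gamma=\{\sigma=0\}$ is smooth and transversal to all toric strata. Near a point of the base locus $R=\Gamma\cap\bigcup\Gamma_i$ we therefore have $g=y/(x_1\cdots x_l)$ in suitable local coordinates.

Blow up the intersections of the strict transforms of $\Gamma$ and $\Gamma_i$, one after another. The blow up of $y=x_1=0$ has two charts, in which $g$ equals $1/(x_1'x_2\cdots x_l)$ and $y'/(x_2\cdots x_l)$. By induction we get a smooth projective variety $Z$ with a morphism $f\colon Z\to\PP^1$. Its fiber $D$ over $\infty$ is the strict transform of the toric boundary, and is a reduced normal crossings anticanonical divisor. The same charts show that
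$$Y=\{\sigma=t\sigma_0\}\subset P\times\CC,\qquad Y=(\CC^*)^n\sqcup(R\times\CC),$$
and that $w=t$ is a local coordinate near $R\times\CC$. So the critical points of $w$ are those of $g$. The monomials in $\Delta$ immerse the torus in an affine space, so these points are non-degenerate by Sard's theorem. Hence $H^k(Y,V)=0$ for $k\ne n$.

Let $E(u,v)$ be the left hand side of the required formula, and let $e$ denote the Hodge--Deligne polynomial of cohomology with compact supports (the limit one, for fibers). By Proposition~\ref{prop:weights}, $E(u,v)=(uv)^nE(u^{-1},v^{-1})$. So Poincar\'e duality on $Y$ and $V$ gives
$$(-1)^nE=e(Y)-uv\,e(V)=(uv-1)^n-uv\,e\bigl(g^{-1}(b)\bigr),$$
because the contributions of $R\times\CC$ and of $R\subset V$ cancel.

The family of hypersurfaces $\tau g=1$, where $\tau=1/t$, induces the triangulation $\mathcal S$ of $\Delta$ by the cones over its faces. Its initial degenerations are $g_F=0$ and $g_F=1$, where $g_F$ is the part of $g$ supported on $F$. They are smooth for general $g$, so the family is sch\"on. The theorem of Katz and Stapledon~\cite[Theorem 1.5]{KS16a} gives
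$$uv\,e\bigl(g^{-1}(b)\bigr)=(uv-1)^n+(-1)^{n+1}h^*(\Delta,\mathcal S;u,v).$$
For a triangulation, the limit mixed $h^*$-polynomial on the right is the sum over all simplices $F\in\mathcal S$ and all $m\in\mathrm{Box}(F)$ of $u^{|m|}v^{|F|-|m|}$ times the $h$-polynomial of the link of $F$ evaluated at $uv$, see~\cite{KS16b}. Since $\Delta$ is reflexive, $\mathrm{Box}(F)$ is empty for simplices containing the origin. For the remaining ones the $h$-polynomial of the link is $h_F$. Thus $E=h^*(\Delta,\mathcal S;u,v)=E_\Delta$.

The empty face contributes the monomial $(uv)^n$, so $N^n\neq0$ by Proposition~\ref{prop:weights}. The model is of Fano type by Proposition~\ref{prop:types}(iii).
\end{proof}

For $k=3,4$ let $\Delta_k$ be the simplex with vertices $v_0,\dots,v_k$ subject to the relation
$$v_1+\dots+v_k+kv_0=0,$$
in the lattice generated by them. Let $\Delta_8$ be the simplex with vertices $v_0,\dots,v_8$ subject to
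$$v_1+\dots+v_8+4v_0=0,$$
in the lattice generated by them and by $\frac12(v_1+v_2+v_3+v_4)$. In coordinates, $\Delta_8$ is the Newton polytope of
$$x_1+x_2+x_3+\frac{x_4^2}{x_1x_2x_3}+x_5+x_6+x_7+\frac1{x_4^2x_5x_6x_7x_8^4}+x_8 .$$
For $n\ge k$ let $\Delta_{k,n}$ be the free sum of $\Delta_k$ and the simplex spanned by the rays of the fan of $\PP^{n-k}$. We write $[l]=1+uv+\dots+(uv)^{l-1}$.

\begin{lemma}\label{lem:polytopes}
For $k=3,4,8$ and $n\geq k$ the polytope $\Delta_{k,n}$ satisfies the hypotheses of Proposition~\ref{prop:toric}, and $E_{\Delta_{k,n}}=[n-k+1]\,E_{\Delta_k}$. Moreover,
\begin{align*}
E_{\Delta_3}&=[4]+uv^2+u^2v,\\
E_{\Delta_4}&=[5]+uv^3+u^2v^2+u^3v,\\
E_{\Delta_8}&=[9]+2u^2v^2\,[5]+3u^4v^4+u^2v^6+u^6v^2 .
\end{align*}
\end{lemma}

\begin{proof}
The existence of a regular unimodular triangulation is preserved by products, lattice joins (in particular, lattice pyramids), and integral dilations~\cite[Sections 2 and 4]{HPPS21}. On the dual space we use the coordinates $a_i=\langle\,\cdot\,,v_i\rangle+1$.

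For $k=3,4$ the polar polytope is $\{a_i\ge0,\ a_1+\dots+a_k+ka_0=2k\}$, with the lattice of all integral points. It is the second dilation of the lattice pyramid over the $k$-th dilation of a unimodular simplex.

For $k=8$ the polar polytope is $\{a_i\ge0,\ a_1+\dots+a_8+4a_0=12\}$, with the lattice of those integral points for which $a_1+\dots+a_4$ is even. It is the third dilation of the lattice pyramid over $\{a_0=0,\ a_1+\dots+a_8=4\}$. The latter is the second dilation of $\{a_0=0,\ a_1+\dots+a_8=2\}$. In our lattice this last simplex is the join of two doubled unimodular tetrahedra.

So each $\Delta_k^\vee$ is a lattice polytope with a regular unimodular triangulation. The same is true for $\Delta_{k,n}^\vee$, which is the product of $\Delta_k^\vee$ and a dilated unimodular simplex. The proper faces of the second summand of $\Delta_{k,n}$ are unimodular. Hence the box points of $\Delta_{k,n}$ are those of $\Delta_k$, and each $h_F(uv)$ is multiplied by $[n-k+1]$.

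For the simplex $\Delta_k$ we have $h_F(uv)=[k+1-|F|]$. If $k=3,4$, the non-zero box points are $\frac jk(v_1+\dots+v_k)$ for $0<j<k$. If $k=8$, the coefficients of a lattice point are congruent modulo $\ZZ$ to
$$c_1=\dots=c_4=\lambda+\delta,\qquad c_5=\dots=c_8=\lambda,\qquad c_0=4\lambda,$$
where $\lambda\in\RR$ and $\delta\in\{0,\frac12\}$. For a box point one of them vanishes, which forces $4\lambda\in\ZZ$. For $\delta=0$ and $\lambda=0,\frac14,\frac12,\frac34$ the contributions are $[9]$, $u^2v^6$, $u^4v^4$, $u^6v^2$. For $\delta=\frac12$ they are $u^2v^2[5]$, $u^4v^4$, $u^2v^2[5]$, $u^4v^4$.
\end{proof}

The Fano manifold that matches $\Delta_8$ is the following one.

\begin{lemma}\label{lem:fano}
Let $X_8$ be a general hyperplane section of the orthogonal Grassmannian $OG(2,8)$ in its Pl\"ucker embedding. Then $X_8$ is a Fano manifold of dimension $8$, its Hodge numbers vanish off the diagonal, and the diagonal ones are
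$$1,\ 1,\ 3,\ 3,\ 8,\ 3,\ 3,\ 1,\ 1 .$$
\end{lemma}

\begin{proof}
The variety $OG(2,8)\subset\PP(\mathfrak{so}_8)$ is the adjoint variety of type $D_4$. It has dimension $9$ and index $5$, and its even Betti numbers are the coefficients of $(1+t^2)^2(1+t+\dots+t^5)$. So $X_8$ is Fano, and $b_0,b_2,b_4,b_6$ are equal to $1,1,3,3$ by the Lefschetz theorem. A general hyperplane is orthogonal to a regular semisimple element, so it is preserved by a maximal torus. The fixed points of this torus on $OG(2,8)$ are the $24$ root spaces, and all of them lie on the hyperplane. By the Bia\l ynicki-Birula decomposition, the cohomology of $X_8$ is algebraic of total rank $24$. Hence $b_8=24-16=8$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and concluding remarks}\label{sec:end}

We first record the properties of the Euler form. Put $c_1=c_1(X)$. Changing the sign of the components of $\td(X)$ of degree $2$ modulo $4$ gives $e^{-c_1}\td(X)$. Together with the equality $\eps_{2n-k}=(-1)^{n+k}\eps_k$ this yields
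\begin{equation}\label{eq:euler}
\chi(y,x)=(-1)^n\chi(x,e^{-c_1}y).
\end{equation}
By the Hard Lefschetz theorem, the graded piece of index $m$ of the monodromy filtration of $c_1$ on $\mathcal H_a(X)$, centered at $0$, is $\gr^W_{k+a}H^k(X)$ with $k=n-m$. For $a,m\geq0$ let $P_{a,m}(X)$ be the common kernel of $c_1^{m+1}$ and $M^{a+1}$ on this piece. The operators $c_1$ and $M$ commute and both satisfy the Hard Lefschetz property. So the subspaces $c_1^iM^jP_{a,m}(X)$ span $\bigoplus_a\mathcal H_a(X)$. For $x,y\in P_{a,m}(X)$ we have
\begin{equation}\label{eq:positive}
\chi(x,M^ac_1^my)=\eps_k\int_Xx\wedge M^ay\wedge c_1^{n-k}=Q_X(x,M^ay).
\end{equation}
This form is positive definite, by Schmid's theorem and because the limit is Hodge--Tate.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By~\eqref{eq:serre} and~\eqref{eq:euler}, the isomorphisms of Definition~\ref{def:mirror} take $N$ to $c_1$. Hence the model is maximal, and
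$$h^{p,q}(Y,w)=h^{p,n-q}(X).$$
By Proposition~\ref{prop:weights} these isomorphisms also take $P_{a,m}$ to $P_{a,m}(X)$, and $S_{a,m}$ to the positive definite form~\eqref{eq:positive}. By Proposition~\ref{prop:polar}, all types of $P_{a,m}$ satisfy $r\equiv s\pmod4$. The subspaces $N^i\omega^jP_{a,m}$ span the graded space of $H_\bullet$. So the congruence holds for all types of $H^\bullet(Y,V)$, and Proposition~\ref{prop:rigid} applies. Together with Proposition~\ref{prop:types}(i), it shows that both $f^{1,n-1}(Y,w)$ and $h^{1,n-1}(Y,w)$ are equal to $\dim I^{n-1,n-1}H^n(Y,V)$. This proves the first assertion.

Suppose that $H^\bullet(Y,V)$ is not Hodge--Tate. Then some $P_{a,m}$ is not Hodge--Tate. Define $p$ and $q$ by $p+q=n-m$ and $p-q=a$. Since $P_{a,m}(X)\ne0$, these are integers and $H^{p,q}_\prim(X)\ne0$. The space $G_mH_{n+a}$ is dual to the piece of weight $n+a-m=2p$ of $H^{n+a}(Y,V)$. So this group has a type $(r,s)$ with $r+s=2p$ and $|r-s|\geq4$, and thus
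$$\min(r,s)\le p-2 .$$
If $a>0$, then $\min(r,s)\ge a+1$ by Proposition~\ref{prop:types}(ii). Hence $q=p-a\ge3$ and $p\geq4$. If $a=0$, then $\min(r,s)\ge2$ by Propositions~\ref{prop:types}(i) and~\ref{prop:rigid}. Hence $p=q\ge4$. Both cases contradict the assumption on $X$. So $H^\bullet(Y,V)$ is Hodge--Tate, and~\eqref{eq:main} follows from Proposition~\ref{prop:weights}.

The assumption on $X$ is empty for $n\le6$. For $n=7$ it concerns only $H^{4,3}(X)$, which vanishes for models of Fano type by Proposition~\ref{prop:types}(iii).
\end{proof}

For part (ii) we need the following converse.

\begin{lemma}\label{lem:converse}
Let $(Y,w)$ be of Fano type, and suppose that all types of $H^n(Y,V)$ satisfy $r\equiv s\pmod4$. Let $X$ be a Fano manifold of dimension $n$ with $h^{p,q}(Y,w)=h^{p,n-q}(X)$ for all $p,q$. Then $(Y,w)$ is a numerical mirror of $X$.
\end{lemma}

\begin{proof}
The Hodge numbers of $X$ vanish off the diagonal, and we take the constant family. All weights of $H^n(Y,V)$ are even, so the operators $N$ on $H_n$ and $c_1$ on $H^\bullet(X,\RR)$ have the same Jordan form. By~\eqref{eq:serre} and~\eqref{eq:euler}, the forms $S(x,e^{-N/2}y)$ and $\chi(x,e^{-c_1/2}y)$ are non-degenerate and $(-1)^n$-symmetric. The operators $N$ and $c_1$ are skew-adjoint for them. A real symmetric or symplectic space with a nilpotent skew-adjoint operator is determined up to isomorphism by the induced forms on the primitive parts~\cite[\S9.3]{CM93}. In our case these are the forms $S_{0,m}$ and~\eqref{eq:positive}. They have equal ranks, and they are positive definite by Proposition~\ref{prop:polar} and the discussion above. So there is an isometry taking $N$ to $c_1$, and it takes $S$ to $\chi$.
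\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Let $(Y,w)$ be the model given by Proposition~\ref{prop:toric} for $\Delta_{k,n}$, and put $E=E_{\Delta_{k,n}}$. Then $f^{n-q,q}(Y,w)$ is the coefficient of $u^q$ in $E(u,1)$, and $h^{n-q,q}(Y,w)$ is the coefficient of $u^{2q}$ in $E(u,u)$.

Take $k=8$ and $X=X_8\times\PP^{n-8}$. By Lemma~\ref{lem:polytopes}, all types satisfy $r\equiv s\pmod4$. By Lemma~\ref{lem:fano}, $E(u,u)$ is the Poincar\'e polynomial of $X$. So $(Y,w)$ is a numerical mirror of $X$ by Lemma~\ref{lem:converse}. The monomial $u^2v^6$ contributes to $f^{n-2,2}$ but not to $h^{n-2,2}$, and every other monomial of $E$ contributes to both or to neither. This proves (ii).

In the same way, for $k=3,4$ the monomial $uv^{k-1}$ gives $f^{n-1,1}=h^{n-1,1}+1$. For $k=4$ all weights are even, so the sizes of all Jordan blocks have the parity of $n+1$. This proves the negative statements in (iii).

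Now let $(Y,w)$ be any model of Fano type. If $n=2$, the only possible types are $(0,0)$, $(1,1)$, and $(2,2)$, by Proposition~\ref{prop:types}. If $n=3$, the only possible types with $r\ne s$ are $(1,2)$ and $(2,1)$. They have weight $3$, and so they would give a Jordan block of odd size, whereas there is a block of size $4$. In both cases $H^\bullet(Y,V)$ is Hodge--Tate, and Proposition~\ref{prop:weights} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hms}]
Since $w$ is proper and Morse, $H_j=0$ for $j\ne n$, and a distinguished collection of thimbles is a basis of $H_n$. The corresponding objects form a full exceptional collection in $FS(Y,w)$. The Euler characteristic of a Floer complex of vanishing cycles is their intersection number, up to the standard sign. So the Gram matrix of this collection is the matrix of $S$, or its transpose, depending on conventions; see~\cite{Se08} and~\eqref{eq:boundary}.

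Thus $D^b(\coh X)$ has a full exceptional collection. Hence the Hodge numbers of $X$ vanish off the diagonal, and the Chern character identifies $K_0(X)\otimes\RR$ with $H^\bullet(X,\RR)$. The derived dual identifies $\chi$ with its transpose. Therefore $(H_n,S)\simeq(H^\bullet(X,\RR),\chi)$, and $(Y,w)$ is a numerical mirror of $X$. It is maximal, so it is of Fano type by Proposition~\ref{prop:types}(iii). Now apply Theorem~\ref{thm:main}(i).
\end{proof}

\begin{remark}
For models of Fano type the hypothesis of Theorem~\ref{thm:main}(i) is also necessary. Indeed, if~\eqref{eq:main} holds, then the limit is Hodge--Tate by~\cite[Proposition 4.2.5]{QZ26}, and Lemma~\ref{lem:converse} applies. So for $n\le7$ the equalities~\eqref{eq:main} are equivalent to the existence of a real isometry between $S$ and $\chi$.
\end{remark}

\begin{remark}
The proof of Corollary~\ref{cor:hms} works in every dimension if the primitive cohomology of $X$ is concentrated in degrees at most $6$. With no assumption on $X$, it gives the equality $f^{1,n-1}(Y,w)=h^{1,1}(X)$.
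\end{remark}

Two questions remain open. The first is whether the equivalence $D^b(\coh X)\simeq FS(Y,w)$ implies~\eqref{eq:main} for all $X$ when $n\ge8$. The examples in Theorem~\ref{thm:main}(ii) are not claimed to be homological mirrors of manifolds: the expected mirror of the eight-dimensional one is the toric orbifold $\PP(1^8,4)/\mu_2$. They show that a positive answer must use more than the real Euler form. The second question concerns numerical mirrors of dimension $7$ that are not of Fano type and have $H^{4,3}_\prim(X)\neq0$. For them our argument leaves open the possibility of classes of type $(6,2)$ in $H^8(Y,V)$.

\begin{thebibliography}{HPPS21}

\bibitem[Ab26]{Ab26} R.\,Abuaf, \emph{Hirzebruch signature theorem on Hochschild homology, with applications to derived invariance of Hodge numbers}, arXiv:2609.08917.

\bibitem[An26]{An26} B.\,Antieau, \emph{Hodge numbers are derived invariants for complex fourfolds}, online note, 31 July 2026.

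\bibitem[AKO06]{AKO06} D.\,Auroux, L.\,Katzarkov, D.\,Orlov, \emph{Mirror symmetry for del Pezzo surfaces: vanishing cycles and coherent sheaves}, Invent. Math. 166 (2006), 537--582.

\bibitem[BH19]{BH19} S.\,Balnojan, C.\,Hertling, \emph{Real Seifert forms and polarizing forms of Steenbrink mixed Hodge structures}, Bull. Braz. Math. Soc. 50 (2019), 233--274.

\bibitem[CP25]{CP25} I.\,Cheltsov, V.\,Przyjalkowski, \emph{Katzarkov--Kontsevich--Pantev conjecture for Fano threefolds}, Proc. Steklov Inst. Math. 328 (2025), 1--156.

\bibitem[CM93]{CM93} D.\,Collingwood, W.\,McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[De71]{De71} P.\,Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[FP22]{FP22} S.\,Felten, A.\,Petracci, \emph{The logarithmic Bogomolov--Tian--Todorov theorem}, Bull. Lond. Math. Soc. 54 (2022); arXiv:2010.13656.

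\bibitem[Fu11]{Fu11} O.\,Fujino, \emph{On isolated log canonical singularities with index one}, J. Math. Sci. Univ. Tokyo 18 (2011); arXiv:1107.0513.

\bibitem[HPPS21]{HPPS21} C.\,Haase, A.\,Paffenholz, L.\,Piechnik, F.\,Santos, \emph{Existence of unimodular triangulations --- positive results}, Mem. Amer. Math. Soc. 270 (2021), no.~1321.

\bibitem[HZ87]{HZ87} R.\,Hain, S.\,Zucker, \emph{Unipotent variations of mixed Hodge structure}, Invent. Math. 88 (1987), 83--124.

\bibitem[Ha21]{Ha21} A.\,Harder, \emph{Hodge numbers of Landau--Ginzburg models}, Adv. Math. 378 (2021); arXiv:1708.01174.

\bibitem[HL24]{HL24} A.\,Harder, S.\,Lee, \emph{Irregular Hodge numbers of stacky Clarke mirror pairs}, preprint, 2024.

\bibitem[Ia15]{Ia15} D.\,Iacono, \emph{Deformations and obstructions of pairs $(X,D)$}, Int. Math. Res. Not. (2015); arXiv:1302.1149.

\bibitem[KS16a]{KS16a} E.\,Katz, A.\,Stapledon, \emph{Tropical geometry, the motivic nearby fiber, and limit mixed Hodge numbers of hypersurfaces}, Res. Math. Sci. 3 (2016); arXiv:1404.3000.

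\bibitem[KS16b]{KS16b} E.\,Katz, A.\,Stapledon, \emph{Local $h$-polynomials, invariants of subdivisions, and mixed Ehrhart theory}, Adv. Math. 286 (2016), 181--239.

\bibitem[Ka70]{Ka70} N.\,Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[Ka72]{Ka72} N.\,Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972), 1--118.

\bibitem[KKP17]{KKP17} L.\,Katzarkov, M.\,Kontsevich, T.\,Pantev, \emph{Bogomolov--Tian--Todorov theorems for Landau--Ginzburg models}, J. Differential Geom. 105 (2017), 55--117.

\bibitem[KX16]{KX16} J.\,Koll\'ar, C.\,Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. 205 (2016), 527--557.

\bibitem[LP18]{LP18} V.\,Lunts, V.\,Przyjalkowski, \emph{Landau--Ginzburg Hodge numbers for mirrors of del Pezzo surfaces}, Adv. Math. 329 (2018), 189--216.

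\bibitem[Ne95]{Ne95} A.\,N\'emethi, \emph{The real Seifert form and the spectral pairs of isolated hypersurface singularities}, Compositio Math. 98 (1995), 23--41.

\bibitem[QSS24]{QSS24} Y.\,Qin, C.\,Sevenheck, P.\,Spacek, \emph{Irregular Hodge numbers of Frenkel--Gross connections}, preprint, 2024.

\bibitem[QZ26]{QZ26} Y.\,Qin, D.\,Zhang, \emph{Classical and irregular Hodge numbers}, arXiv:2603.06040.

\bibitem[Sa08]{Sa08} C.\,Sabbah, \emph{Fourier--Laplace transform of a variation of polarized complex Hodge structure}, J. Reine Angew. Math. 621 (2008), 123--158.

\bibitem[Sa18]{Sa18} C.\,Sabbah, \emph{Some properties and applications of Brieskorn lattices}, J. Singul. 18 (2018), 238--247.

\bibitem[Sai90]{Sai90} M.\,Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.

\bibitem[Sc73]{Sc73} W.\,Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

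\bibitem[Se08]{Se08} P.\,Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[Sh18]{Sh18} Y.\,Shamoto, \emph{Hodge--Tate conditions for Landau--Ginzburg models}, Publ. RIMS 54 (2018), 469--515.

\bibitem[SZ85]{SZ85} J.\,Steenbrink, S.\,Zucker, \emph{Variation of mixed Hodge structure I}, Invent. Math. 80 (1985), 489--542.

\end{thebibliography}

\end{document}
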